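\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\nn}{\mathbb{N}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
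\title[Open loci and base change]{Open loci of modules and Noetherian base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian ring and let $M$ be an arbitrary $R$-module. Suppose that after every Noetherian base
change the support of $M$ is closed and its $(S_1)$-locus is open. We show that the $(S_k)$-locus of $M$ is then
open whenever the $(S_k)$-loci of the modules $R/\p$ are, and likewise for the Cohen-Macaulay locus. An
analogous result holds for the codepth loci if $M$ has finitely many associated primes after every Noetherian base
change. This extends the theorem of Rotthaus and \c Sega on graded modules over excellent homogeneous rings. For
finitely generated modules over any finitely generated $R$-algebra we obtain necessary and sufficient conditions for
openness. As an application we prove that an associative algebra over an excellent ring satisfies the theorem of
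Rotthaus and \c Sega after every excellent base change if and only if it is strongly Noetherian.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a Noetherian ring and $M$ an $R$-module. For $k\in\nn\cup\{\infty\}$ and $n\in\nn$ consider the sets
\begin{align*}
U_{S_k}(M)&=\{\p\in\Spec(R)\mid \depth M_\q\ge\min(k,\dim M_\q)\text{ for all }\q\subseteq\p\},\\
U_{C_n}(M)&=\{\p\in\Spec(R)\mid \dim M_\q-\depth M_\q\le n\text{ for all }\q\subseteq\p\}.
\end{align*}
They are the $(S_k)$-loci and the codepth loci of $M$, and $U_{S_\infty}(M)=U_{C_0}(M)$ is the Cohen-Macaulay
locus. Grothendieck \cite[(6.11), (7.8.3)]{Gr} proved that they are open when $R$ is excellent and $M$ is finitely
generated. What is needed from the ring is a condition of Nagata type:
\[
(J_k)\qquad \text{for each $\p\in\Spec(R)$ there is $f\notin\p$ such that $(R/\p)_f$ satisfies $(S_k)$.}
\]
The modules $R/\p$ show that this condition cannot be avoided. Every Noetherian ring satisfies $(J_1)$, and every
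quasi-excellent ring satisfies $(J_\infty)$. See \cite{K1} for Nagata criteria for finitely generated modules.

Rotthaus and \c Sega \cite{RS} carried Grothendieck's theorem over to certain modules that are not finitely
generated. In their main theorem $R$ is the degree zero part of an excellent homogeneous ring $A$, and $M$ is a
finitely generated graded $A$-module. Kimura \cite[Corollaries 3.4 and 3.6]{K2} allowed any Noetherian
$\nn$-graded ring $A$. He proved that the Cohen-Macaulay locus is open if $R$ satisfies $(J_\infty)$, and that the
codepth loci are open if $R$ is also catenary. Both papers depend on generic freeness for finitely generated
algebras.

In this paper we dispense with the algebra $A$ altogether. Our main result (Theorem \ref{S-locus}) says that,
once base change is allowed, the case $k=1$ implies all the others:

\begin{quote}\em
Let $M$ be any $R$-module. Assume that for every Noetherian $R$-algebra $C$ the module $M\otimes_RC$ has closed
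support and open $(S_1)$-locus in $\Spec(C)$. If $1\le k\le\infty$ and $R$ satisfies $(J_k)$, then $U_{S_k}(M)$ is
open.
\end{quote}

\noindent This characterizes the modules for which the support stays closed and the theorem on $(S_k)$-loci holds
after every base change (Corollary \ref{universal}). The assumption on $M$ holds if $\Ass_C(M\otimes_RC)$ is finite
for all such $C$. In that case, under $(J_\infty)$, the codepth loci are open as well (Theorem \ref{codepth-locus}).
For the graded modules of \cite{RS} and \cite{K2}, and for all finitely generated modules over finitely generated
$R$-algebras, we obtain a necessary and sufficient condition for each single locus to be open, with no hypothesis
on the Noetherian ring $R$.

The proof has two ingredients. First, if a locus is not open, then one of its points $\p$ is the limit of a sequence
of bad primes $\q_i$. Second, if the depth of $M$ at the $\q_i$ is too small, then one can cut $M$ down to depth zero
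at all of them simultaneously by generic linear forms. After localization and $\p$-adic completion the resulting ring
is Noetherian, and over it $M$ has infinitely many associated primes. The idea of testing a module on a large
Noetherian ring built over such a sequence of points is due to Artin, Small and Zhang \cite{ASZ}, who used infinite
affine blowups to prove generic flatness for strongly Noetherian algebras. Localized infinite tensor products were
used by Hochster \cite{H1} to produce non-open loci, following Nagata \cite{Na}, and cutting by generic linear
forms is Hochster's general grade reduction \cite{H2}.

Section 1 collects facts on depth and dimension, and shows that base changes of finite type would not suffice in
the main theorem. Section 2 constructs the test ring and treats the codepth loci. The $(S_k)$-loci follow in
Section 3.

In Section 4 we turn to direct sums of finitely generated modules. Under the hypotheses used for the codepth loci,
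the summands have only finitely many different depth functions. In the last section we determine the associative
algebras over an excellent ring for which the theorem of Rotthaus and \c Sega holds after every excellent base
change: they are exactly the strongly Noetherian ones. We also show that the theorem fails for power series rings.

\section{Basic facts}

Throughout, $R$ is a Noetherian ring and $M$ is an $R$-module, not necessarily finitely generated. Rings and
algebras are commutative unless they are called associative. An associative $R$-algebra is unital, $R$ maps into its
center, and its modules are left modules. For an $R$-algebra $C$ we write $M_C=M\otimes_RC$. The residue field at
$\p$ is $\kappa(\p)$. A statement holds \emph{for general} $\q\in V(\p)$ if there is $f\notin\p$ such that it holds for
all $\q\in V(\p)$ with $f\notin\q$. ``Almost all'' means all but finitely many.

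\subsection{General remarks}
The zerodivisors on $M$ are the elements of its associated primes, and $\Supp(M)=\{\q\mid M_\q\ne0\}$ consists
of the primes that contain an associated prime. We let $\dim M_\q$ be the dimension of the support of $M_\q$ in
$\Spec(R_\q)$, with $\dim 0=-\infty$. If $\mathbf y$ is a finite generating set of $\q R_\q$, we put
\[
\depth M_\q=\inf\{i\mid H^i(\mathbf y;M_\q)\neq0\}\in\nn\cup\{\infty\},
\]
where $H^i(\mathbf y;-)$ is Koszul cohomology. This number does not depend on $\mathbf y$, and it can also be
computed by Ext or by local cohomology; see \cite[Section 9.1]{BH} and \cite[Theorem 2.1]{FI}. We set
$\codepth M_\q=\dim M_\q-\depth M_\q$. The following properties are standard.

\begin{enumerate}[\quad\rm(D1)]
\item $\depth M_\q=0$ if and only if $\q\in\Ass(M)$.
\item If $x\in\q$ acts injectively on $M_\q$, then $\depth(M/xM)_\q=\depth M_\q-1$.
\item The depth of a direct sum is the infimum of the depths of the summands.
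\item If $R_\q\to B$ is a flat local map of Noetherian local rings and $\q B$ is the maximal ideal of $B$, then
$\depth_BM_B=\depth M_\q$.
\item If $\depth M_\q$ is finite, then $\depth M_\q\le\dim M_\q$.
\end{enumerate}

For the graded modules considered in \cite{RS}, our loci agree with the ones defined there, by (D3) and
\cite[Lemmas 1.2.2 and 2.5]{RS}. For $\q\in V(\p)$ we abbreviate
\[
\delta_\p(\q)=\depth\,(R/\p)_\q.
\]
We say that $R/\p$ is \emph{generically $(S_k)$} if $\delta_\p(\q)\ge\min(k,\dim(R/\p)_\q)$ for general
$\q\in V(\p)$.

\subsection{Two finiteness conditions}

\begin{definition}
The module $M$ is \emph{universally $\Ass$-finite} if $\Ass_C(M_C)$ is finite for every Noetherian $R$-algebra
$C$. It is \emph{universally $(S_1)$-open} if for every Noetherian $R$-algebra $C$ the set $\Supp_C(M_C)$ is closed
and the set $U_{S_1}(M_C)$ is open in $\Spec(C)$.
\end{definition}

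Both properties pass from the $R$-module $M$ to the $C$-module $M_C$. They also pass to $M/xM$ for $x\in R$,
because $(M/xM)_C=M_{C/xC}$. The first property implies the second, since the complement of the $(S_1)$-locus
is the union of the sets $V(\q)$ over the non-minimal associated primes $\q$.

\begin{lemma}\label{closure}
If $M$ is universally $\Ass$-finite, then so are its direct summands, and so is $M\otimes_RL$ for every finitely
generated $R$-module $L$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $C'=C\ltimes L_C$ be the trivial extension, a Noetherian ring. Then
$(M\otimes_RL)_C$ is a $C'$-submodule of $M_{C'}$ on which $C'$ acts through its quotient $C$.
\end{proof}

\begin{lemma}\label{noetherian}
Let $A$ be an associative $R$-algebra and $M$ an $A$-module. If $M_C$ is a Noetherian $A_C$-module for every
Noetherian $R$-algebra $C$, then $M$ is universally $\Ass$-finite.
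\end{lemma}

\begin{proof}
If $N$ is a nonzero $A_C$-module and $P$ is maximal in $\Ass_C(N)$, then $(0:_NP)$ is a nonzero
$A_C$-submodule whose only associated prime in $C$ is $P$. By the ascending chain condition, $M_C$ has a finite
filtration in which each factor has a single associated prime.
\end{proof}

In particular, finitely generated modules over algebras essentially of finite type over $R$ are universally
$\Ass$-finite. There are many other examples. Flat modules have this property, and more generally it is preserved by
tensoring with any flat module, by \cite[Theorem 23.2]{Ma}. By Brodmann's theorem \cite{Br}, the module
$\bigoplus_nN/I^nN$ has it for every ideal $I$ and every finitely generated $R$-module $N$.

\subsection{Generic formulas for dimension and depth}
For finitely generated $R$-modules the next two lemmas are contained in \cite[(6.10.6)]{Gr}. We give the short
proofs. Neither lemma requires $R$ to be catenary.

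\begin{lemma}\label{dim-formula}
If $\Supp(M)$ is closed and contains $\p$, then for general $\q\in V(\p)$:
\[
\dim M_\q=\dim M_\p+\dim(R/\p)_\q.
\]
\end{lemma}

\begin{proof}
Write $\Supp(M)=V(I)$. Replacing both $R$ and $M$ by $R/I$, we may assume $M=R$. The inequality $\ge$
always holds. By generic freeness \cite[Theorem 24.1]{Ma}, applied to $\bigoplus_i\p^i/\p^{i+1}$, all the modules
$(\p^i/\p^{i+1})_\q$ are free over $(R/\p)_\q$ for general $\q$. Filtering $R_\q/\q^nR_\q$ by the images of the
powers of $\p$ gives
\[
\length(R_\q/\q^nR_\q)\le\length(R_\p/\p^nR_\p)\cdot\length\big(R_\q/(\p+\q^n)R_\q\big).
\]
Comparing the degrees of the Hilbert-Samuel polynomials gives $\le$.
\end{proof}

\begin{lemma}\label{depth-formula}
Let $N$ be a finitely generated module over a finitely generated $R$-algebra $A$, and let $\p\in\Spec(R)$. Then for
general $\q\in V(\p)$:
\[
\depth N_\q=\depth N_\p+\delta_\p(\q).
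\]
\end{lemma}

\begin{proof}
Let $\mathbf x$ generate $\p$. The finitely many modules $H^j=H^j(\mathbf x;N)$ are finitely generated over
$A/\p A$. By generic freeness, each $H^j_\q$ is free over $(R/\p)_\q$ for general $\q$. It is then nonzero exactly
when $H^j_\p\ne0$. Let $\mathbf y$ generate $\q$ and consider the spectral sequence
\[
E_2^{ij}=H^i(\mathbf y;H^j_\q)\Longrightarrow H^{i+j}(\mathbf x,\mathbf y;N_\q).
\]
We have $E_2^{ij}=0$ if $i<\delta_\p(\q)$ or $j<\depth N_\p$. If $\depth N_\p$ is finite, the term with
$i=\delta_\p(\q)$ and $j=\depth N_\p$ is nonzero and survives. The formula follows.
\end{proof}

\subsection{An example}\label{example}
One cannot restrict to base changes of finite type in what follows. Let $R=\mathbb Q[x,y]$, and put
\[
\q_i=(x-i,\,y-2^i)\quad\text{and}\quad M=\bigoplus_{i\ge1}\q_i.
\]
A nonzero polynomial lies in only finitely many $\q_i$. If $C$ is essentially of finite type over $R$, then $C_f$ is
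flat over $R$ for some $f\neq0$ in $R$. Hence $\Tor_1^R(R/\q_i,C)=0$ and $\q_i\otimes_RC\subseteq C$ for almost all
$i$. It follows that $\Ass_C(M_C)$ is finite. On the other hand, $\depth M_{\q_i}=1$ and $\dim M_{\q_i}=2$. Thus
$U_{S_2}(M)$ contains the zero ideal but no $\q_i$, and so it is not open.

\section{Openness of the codepth loci}

\subsection{Converging sequences of primes}
We say that an infinite sequence $(\q_i)_{i\ge1}$ of primes \emph{converges} to the prime $\p$ if the $\q_i$ are
pairwise incomparable, they all contain $\p$, and each element of $R\smallsetminus\p$ lies in only finitely many of
them. This is a variant of the critically dense sets of \cite{ASZ}. In this situation $\q_i\ne\p$ and
$\bigcap_i\q_i=\p$. Every infinite subsequence converges to $\p$, and a statement that holds for general
$\q\in V(\p)$ holds for almost all $\q_i$.

\begin{lemma}\label{converge}
Let $Z\subseteq\Spec(R)$, and let $U$ be the set of primes that contain no member of $Z$. If $U$ is not open, then
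some sequence in $Z$ converges to a point of $U$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the set of minimal members of $Z$. The complement of $U$ is $\bigcup_{\q\in Z_0}V(\q)$, so $Z_0$
is infinite. Choose $\p$ maximal among the ideals that are contained in infinitely many members of $Z_0$. Each
element outside $\p$ lies in only finitely many of these members, and therefore $\p$ is prime. Any sequence of
distinct members of $Z_0\cap V(\p)$ converges to $\p$. As $\p$ is strictly contained in a minimal member of $Z$, it
belongs to $U$.
\end{proof}

\subsection{Generic linear forms}
For a prime $\q$ with chosen generators $y_1,\dots,y_r$ and an integer $e\ge0$ put
\[
E(\q,e)=R[X_{ja}\mid 1\le j\le e,\ 1\le a\le r]/(\ell_1,\dots,\ell_e),\qquad \ell_j=\sum_{a=1}^ry_aX_{ja}.
\]
Modulo $\q$ this is a polynomial ring over $R/\q$, so $\q$ generates a prime ideal in it.

\begin{lemma}\label{forms}
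Let $E=E(\q,e)$ and $B=E_{\q E}$.
\begin{enumerate}[\quad\rm(1)]
\item If some $y_a$ is a unit in an $R$-algebra $R'$, then $E\otimes_RR'$ is a polynomial ring over $R'$.
\item If $N$ is an $R$-module with $\depth N_\q\ge e$, then $\depth_BN_B=\depth N_\q-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Solve the equation $\ell_j=0$ for $X_{ja}$.

(2) The ring $B$ is obtained from $R_\q$ by performing the construction for $e=1$ repeatedly. So we may assume
that $(R,\q)$ is local and $e=1$. By \cite[Theorem 23.2]{Ma}, the associated primes of $N\otimes_RR[X]$ are the
ideals $\fr R[X]$ with $\fr\in\Ass(N)$. None of them contains $\ell_1$, because $\q\notin\Ass(N)$. Now apply (D4)
to $R\to R[X]_{\q R[X]}$, and then apply (D2).
\end{proof}

\subsection{A test ring}
The next proposition is the heart of the paper. It makes no finiteness assumption on $M$. We use three known
criteria for a ring to be Noetherian.
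\begin{enumerate}[\quad\rm(N1)]
\item If $(B,\m)$ is a Noetherian local ring and $Y$ is any set of variables, then $B[Y]_{\m B[Y]}$ is Noetherian
\cite[Chapter 0, (10.3.1.3)]{Gr3}.
\item A ring is Noetherian if its localizations at maximal ideals are Noetherian and each nonzero element lies in only
finitely many maximal ideals \cite[Appendix, (E1.1)]{Na}.
\item If $I$ is a finitely generated ideal of a ring $B$ and $B/I$ is Noetherian, then the $I$-adic completion
$\widehat B$ is Noetherian, and $\widehat B/I^n\widehat B=B/I^n$ for all $n$ \cite[Tags 05GG and 05GH]{St}.
\end{enumerate}

\begin{proposition}\label{test}
Suppose that $(\q_i)$ converges to $\p$ and that $\depth M_{\q_i}<\delta_\p(\q_i)$ for all $i$. Then there is a
Noetherian $R$-algebra $C$ such that $\p C$ is a prime ideal lying over $\p$, and some sequence in $\Ass_C(M_C)$
converges to $\p C$.
\end{proposition}

\begin{proof}
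Put $e_i=\depth M_{\q_i}$, $E_i=E(\q_i,e_i)$ and $B_i=(E_i)_{\q_iE_i}$. With new variables $T_1,T_2,\dots$ let
\[
D_m=(E_1\otimes_R\dots\otimes_RE_m)[T_1,\dots,T_m]\quad\text{and}\quad D=\varinjlim D_m.
\]
Each map $D_m\to D$ has an $R$-algebra retraction, obtained by sending the other variables to zero. The ring $D$ is
the quotient of a polynomial ring over $R$ by linear forms. Hence every fiber $D\otimes_R\kappa(\fr)$ is a polynomial
ring over $\kappa(\fr)$, and
\[
P=\ker\big(D\to D\otimes_R\kappa(\p)\big),\qquad Q_i=\ker\big(D\to D\otimes_R\kappa(\q_i)\big)
\]
are prime ideals lying over $\p$ and $\q_i$, respectively.

\smallskip\noindent{\it Claim 1. The local ring $D_{Q_i}$ is Noetherian, its maximal ideal is $\q_iD_{Q_i}$, and
\[
\depth(M\otimes_RD_{Q_i})=0,\qquad\depth(D_{Q_i}/\p D_{Q_i})>0.
\]}
For $j\ne i$ we have $\q_j\not\subseteq\q_i$. By Lemma \ref{forms}(1), $D\otimes_RR_{\q_i}$ is a polynomial ring over
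$E_i\otimes_RR_{\q_i}$ in some set $Y$ of variables. In this ring $Q_i$ and $\q_i$ generate the same ideal. Thus
$D_{Q_i}=B_i[Y]_{\q_iB_i[Y]}$, which is Noetherian by (N1) and flat over $B_i$. By (D4) and Lemma \ref{forms}(2),
applied to $M$ and to $R/\p$, the two depths are $0$ and $\delta_\p(\q_i)-e_i>0$.

\smallskip\noindent{\it Claim 2. We have $P\subseteq Q_i$ and $PD_{Q_i}=\p D_{Q_i}$.}

Let $F=D_{Q_i}/\p D_{Q_i}$, and let $\fr\in\Ass_R(F)$. Then $\p\subseteq\fr\subseteq\q_i$, and $\fr\ne\q_i$ by Claim 1.
So $\fr$ contains no $\q_j$, and $D\otimes_RR_\fr$ is a polynomial ring over $R_\fr$. It follows that $F_\fr$ is flat over
$(R/\p)_\fr$, which forces $\fr=\p$. Hence the nonzero ring $F$ embeds in $F\otimes_R\kappa(\p)$. The latter ring is a
localization of the domain $D\otimes_R\kappa(\p)$. Therefore the kernel of $D\to F$ is $P$, and the claim follows.

\smallskip\noindent{\it Claim 3. Each $h\in D\smallsetminus P$ lies in only finitely many $Q_i$.}

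Say $h\in D_m$. For each $j\le m$ one of the chosen generators of $\q_j$ is outside $\p$. Let $f$ be the product of
these generators. By Lemma \ref{forms}(1), $(D_m)_f$ is a polynomial ring over $R_f$. Since $h\notin P$, some
coefficient of the polynomial $h$ is outside $\p R_f$. For almost all $i$ we have $f\notin\q_i$, and this coefficient is
outside $\q_iR_f$. For such $i$ the image of $h$ in $D_m\otimes_R\kappa(\q_i)$ is nonzero. The retraction
$D\to D_m$ then shows that $h\notin Q_i$.

\smallskip\noindent{\it Claim 4. An ideal $J$ of $D$ that is contained in no $Q_i$ meets
$S=D\smallsetminus\bigcup_iQ_i$.}

By Claim 2 there is an element $a\in J\smallsetminus P$. By Claim 3 and prime avoidance, there is an element $b\in J$
outside all the $Q_i$ that contain $a$. Choose $m$ with $a,b\in D_m$. The element $a+bT_{m+1}$ of $J$ lies in $Q_i$
only if both $a$ and $b$ do. So it belongs to $S$.

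\smallskip
Put $C_0=S^{-1}D$. The $Q_i$ are pairwise incomparable, so by Claim 4 the maximal ideals of $C_0$ are the ideals
$Q_iC_0$. Claim 2 gives $\p C_0=PC_0$. By Claims 1 and 3 and by (N2), the domain $C_0/\p C_0$ is Noetherian. Let $C$
be the $\p C_0$-adic completion of $C_0$. By (N3), $C$ is Noetherian and $C/\p^nC=C_0/\p^nC_0$ for all $n$. In
particular, $\p C$ is a prime over $\p$. The ideals $Q_i'=Q_iC$ are maximal, and they converge to $\p C$ by Claim 3.

The local map $D_{Q_i}\to C_{Q_i'}$ of Noetherian local rings is bijective modulo every power of $\p$. It therefore
induces an isomorphism of the completions at the maximal ideals, and so it is flat. By Claim 1 and (D4), the module
$(M_C)_{Q_i'}$ has depth zero. That is, $Q_i'\in\Ass_C(M_C)$.
\end{proof}

\subsection{An inequality for depth}

\begin{proposition}\label{depth-sequence}
Let $M$ be universally $\Ass$-finite, and let $(\q_i)$ converge to $\p$. Then for almost all $i$:
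\[
\depth M_{\q_i}\ge\depth M_\p+\delta_\p(\q_i).
\]
\end{proposition}

\begin{proof}
Note that a prime which is not contained in $\p$ is contained in only finitely many $\q_i$. Put $d=\depth M_\p$.

Assume first that $d$ is finite, and use induction on $d$. If $d=0$ and the inequality fails infinitely often, then
Proposition \ref{test} applies to a subsequence. This contradicts the hypothesis on $M$. If $d>0$, then $\p$ is not in
the finite set $\Ass(M)$. Choose $x\in\p$ outside all associated primes of $M$ that are contained in $\p$. Then $x$
acts injectively on $M_\p$, and on $M_{\q_i}$ for almost all $i$. By (D2), the assertion follows from the induction
hypothesis for $M/xM$.

Now let $d=\infty$, and let $\mathbf x$ generate $\p$. The module $H^j=H^j(\mathbf x;M)$ embeds in
$M\otimes_RL$, where $L$ is the cokernel of a differential in the Koszul complex of $R$. By Lemma \ref{closure}, the set
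$\Ass(H^j)$ is finite. None of its members is contained in $\p$, because $H^j_\p=0$. So for almost all $i$ the Koszul
complex of $\mathbf x$ on $M_{\q_i}$ is exact. It remains exact when $\mathbf x$ is extended to a generating set of
$\q_i$, and thus $\depth M_{\q_i}=\infty$.
\end{proof}

\begin{corollary}\label{depth-general}
Let $M$ be universally $\Ass$-finite and let $\p\in\Spec(R)$. Then for general $\q\in V(\p)$:
\[
\depth M_\q\ge\depth M_\p+\delta_\p(\q).
\]
\end{corollary}

\begin{proof}
Let $Z$ be the set of $\q\in V(\p)$ for which the inequality fails, and let $U$ be as in Lemma \ref{converge}. Since
$\p\in U$, it is enough to show that $U$ is open. If it is not, some sequence $(\q_i)$ in $Z$ converges to a prime
$\p'\in U$. Then $\p'\supseteq\p$ and $\p'\notin Z$. Proposition \ref{depth-sequence}, and Lemma \ref{depth-formula}
for the module $R/\p$, give for almost all $i$:
\begin{align*}
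\depth M_{\q_i}&\ge\depth M_{\p'}+\delta_{\p'}(\q_i)\\
&\ge\depth M_\p+\delta_\p(\p')+\delta_{\p'}(\q_i)=\depth M_\p+\delta_\p(\q_i).
\end{align*}
This contradicts $\q_i\in Z$.
\end{proof}

For the converse statements in our theorems we use the following condition:
\begin{itemize}
\item[(F)] $M$ is a direct sum of $R$-modules, each of which is a finitely generated module over some finitely generated
$R$-algebra.
\end{itemize}
It holds, for instance, for every direct sum of finitely generated $R$-modules.

\begin{theorem}\label{codepth-locus}
Let $R$ be a Noetherian ring, $M$ a universally $\Ass$-finite $R$-module, and $n\in\nn$. Consider the conditions:
\begin{enumerate}[\quad\rm(a)]
\item For each $\p\in U_{C_n}(M)$ with $\depth M_\p<\infty$, we have
\[
\codepth(R/\p)_\q\le n-\codepth M_\p\quad\text{for general }\q\in V(\p).
\]
\item The set $U_{C_n}(M)$ is open in $\Spec(R)$.
\end{enumerate}
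Then {\rm(a)} implies {\rm(b)}, and the two are equivalent if $M$ satisfies {\rm(F)}. In particular, all codepth loci of
$M$ are open if $R$ satisfies $(J_\infty)$.
\end{theorem}

\begin{proof}
Assume that (a) holds and (b) fails. By Lemma \ref{converge}, there is a sequence $(\q_i)$ with
$\codepth M_{\q_i}>n$ that converges to a prime $\p\in U_{C_n}(M)$. The depths of the $M_{\q_i}$ are finite, so
$\depth M_\p$ is finite by Proposition \ref{depth-sequence}. That proposition, Lemma \ref{dim-formula} and (a) give
\[
\codepth M_{\q_i}\le\codepth M_\p+\codepth(R/\p)_{\q_i}\le n
\]
for almost all $i$, a contradiction.

Assume (F) and (b), and let $\p$ be as in (a). By (D3), one of the summands $N$ in (F) has $\depth N_\p=\depth M_\p$.
A general $\q\in V(\p)$ lies in $U_{C_n}(M)$, so Lemmas \ref{dim-formula} and \ref{depth-formula} give
\[
n\ge\codepth M_\q\ge\dim M_\q-\depth N_\q=\codepth M_\p+\codepth(R/\p)_\q.\qedhere
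\]
\end{proof}

\begin{remark}
If $M$ has closed support and all its codepth loci are open, then $\Ass(M)$ must be finite. Otherwise the closure of
$\Ass(M)$ has a component $V(\p)$ in which the associated primes $\q\supsetneq\p$ are dense. For $n=\dim M_\p$, the
set $U_{C_n}(M)$ contains $\p$ and none of these $\q$.
\end{remark}

\section{Openness of the $(S_k)$-loci}

In \cite{Gr} and \cite{RS} the $(S_k)$-loci are handled by means of the codepth loci. We return to the test ring
instead, which lets us work with the weaker of our two finiteness conditions. We allow $k=\infty$, with the convention
$\infty-d=\infty$ for $d\in\nn$.

\begin{proposition}\label{S-sequence}
Let $M$ be universally $(S_1)$-open, let $0\le k\le\infty$, and let $(\q_i)$ converge to a prime $\p\in U_{S_k}(M)$.
Then for almost all $i$:
\[
\depth M_{\q_i}\ge\min\big(k,\ \depth M_\p+\delta_\p(\q_i)\big).
\]
\end{proposition}

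\begin{proof}
We use induction on $\dim M_\p$, for all $M$ and $k$ at once. There is nothing to prove if $k=0$. If $M_\p=0$, then
$M_{\q_i}=0$ for almost all $i$, since $\Supp(M)$ is closed.

Let $\dim M_\p=0$, so that $\depth M_\p=0$. If the inequality fails infinitely often, Proposition \ref{test} applies to a
subsequence. It gives a Noetherian $R$-algebra $C$ and a sequence $(Q_i)$ in $\Ass_C(M_C)$ converging to the prime
$P=\p C$, with $P\cap R=\p$. The closed set $\Supp_C(M_C)$ contains all $Q_i$, so it contains $P$. Hence no $Q_i$ lies in
$U_{S_1}(M_C)$. On the other hand, let $P'\subseteq P$ be a prime in $\Supp_C(M_C)$. Then $P'\cap R$ belongs to
$\Supp(M)$ and is contained in $\p$. Thus $P'\cap R=\p$ and $P'=P$. So $P$ is minimal in $\Supp_C(M_C)$, and
$P\in U_{S_1}(M_C)$. This contradicts the openness of $U_{S_1}(M_C)$.

Finally, let $\dim M_\p>0$ and $k\ge1$. Choose $x\in\p$ outside the finitely many minimal primes of $\Supp(M)$. The
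open set $U_{S_1}(M)$ contains $\p$, hence almost all $\q_i$. So $x$ acts injectively on $M_\p$, and on $M_{\q_i}$ for
almost all $i$. Put $M'=M/xM$. For each prime $\fr\subseteq\p$ in $\Supp(M')$ we have $x\in\fr$ and
$\dim M'_\fr\le\dim M_\fr-1$, and therefore
\[
\depth M'_\fr=\depth M_\fr-1\ge\min(k-1,\dim M'_\fr).
\]
Thus $\p\in U_{S_{k-1}}(M')$ and $\dim M'_\p<\dim M_\p$. As $M'$ is universally $(S_1)$-open, the induction hypothesis
gives
\[
\depth M'_{\q_i}\ge\min\big(k-1,\ \depth M'_\p+\delta_\p(\q_i)\big)
\]
for almost all $i$. Adding $1$ to both sides and using (D2) completes the proof.
\end{proof}

\begin{theorem}\label{S-locus}
Let $R$ be a Noetherian ring, $M$ a universally $(S_1)$-open $R$-module, and $1\le k\le\infty$. Consider the conditions:
\begin{enumerate}[\quad\rm(a)]
\item For each $\p\in U_{S_k}(M)$ with $d=\depth M_\p<k$, the ring $R/\p$ is generically $(S_{k-d})$.
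\item The set $U_{S_k}(M)$ is open in $\Spec(R)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and the two are equivalent if $M$ satisfies {\rm(F)}. In particular, $U_{S_k}(M)$ is open if
$R$ satisfies $(J_k)$.
\end{theorem}

\begin{proof}
For a prime $\p$ as in (a) we have $\dim M_\p=d$, by the condition $(S_k)$ and (D5).

Assume that (a) holds and (b) fails. By Lemma \ref{converge}, there is a sequence $(\q_i)$ with
$\depth M_{\q_i}<\min(k,\dim M_{\q_i})$ that converges to a prime $\p\in U_{S_k}(M)$. Proposition \ref{S-sequence} shows
that $d=\depth M_\p<k$. Together with (a) and Lemma \ref{dim-formula}, it gives for almost all $i$:
\begin{align*}
\depth M_{\q_i}&\ge\min\big(k,\,d+\delta_\p(\q_i)\big)\\
&\ge\min\big(k,\,d+\dim(R/\p)_{\q_i}\big)=\min(k,\dim M_{\q_i}).
\end{align*}
This is a contradiction.

Assume (F) and (b), and let $\p$ be as in (a). Choose a summand $N$ in (F) with $\depth N_\p=d$. By Lemmas
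\ref{dim-formula} and \ref{depth-formula}, for general $\q\in V(\p)$ we have
\[
d+\delta_\p(\q)=\depth N_\q\ge\depth M_\q\ge\min\big(k,\,d+\dim(R/\p)_\q\big).
\]
Hence $R/\p$ is generically $(S_{k-d})$.
\end{proof}

The two corollaries below express that the hypotheses on the ring and on the module are the best possible.

\begin{corollary}\label{rings}
For a Noetherian ring $R$ and $1\le k\le\infty$, the following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $R$ satisfies $(J_k)$.
\item $U_{S_k}(M)$ is open for every finitely generated $R$-module $M$.
\item $U_{S_k}(M)$ is open for every universally $(S_1)$-open $R$-module $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The theorem gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear. For (2)$\Rightarrow$(1), note that
$\p\in U_{S_k}(R/\p)$.
\end{proof}

\begin{corollary}\label{universal}
For an arbitrary $R$-module $M$, the following are equivalent:
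\begin{enumerate}[\quad\rm(1)]
\item $M$ is universally $(S_1)$-open.
\item For all $1\le k\le\infty$ and all Noetherian $R$-algebras $C$ that satisfy $(J_k)$, the set $\Supp_C(M_C)$ is closed
and the set $U_{S_k}(M_C)$ is open.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1)$\Rightarrow$(2) apply the theorem to $M_C$. The converse holds because every Noetherian ring satisfies
$(J_1)$.
\end{proof}

\section{Stability on the summands}

The \emph{depth function} of a finitely generated $R$-module $N$ is the map $\q\mapsto\depth N_\q$. It determines
the support of $N$, which is the set where it is finite. Hence it determines all codepth loci and $(S_k)$-loci of $N$.

\begin{theorem}\label{finite}
Let $R$ satisfy $(J_\infty)$, and let $(M_\lambda)$ be a family of finitely generated $R$-modules whose direct sum is
universally $\Ass$-finite. Then $\Spec(R)$ is a finite union of sets $X_1,\dots,X_s$, with $X_j$ open in $V(\p_j)$ for a
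prime $\p_j$, such that
\[
\depth(M_\lambda)_\q=\depth(M_\lambda)_{\p_j}+\dim(R/\p_j)_\q\quad\text{for all $\lambda$ and all $\q\in X_j$.}
\]
In particular, the modules $M_\lambda$ have only finitely many different depth functions.
\end{theorem}

\begin{proof}
Fix a prime $\p$. For $d\in\{0,1,\dots,\height\p,\infty\}$, let $M^{(d)}$ be the direct sum of those $M_\lambda$ that have
depth $d$ at $\p$. By Lemma \ref{closure}, Corollary \ref{depth-general} applies to each of these finitely many modules.
Since $R/\p$ is generically Cohen-Macaulay, we obtain for general $\q\in V(\p)$, and for all $\lambda$ simultaneously,
\[
\depth(M_\lambda)_\q\ge\depth(M_\lambda)_\p+\dim(R/\p)_\q.
\]
The opposite inequality holds for all finitely generated modules and all $\q\in V(\p)$, by
\cite[Section 18, Lemma 4]{Ma}. So every $V(\p)$ has a nonempty open subset on which equality holds for all $\lambda$.
By Noetherian induction, finitely many such sets cover $\Spec(R)$. The last assertion follows because the depth at
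$\p_j$ can take only finitely many values.
\end{proof}

The next corollary extends \cite[Theorem 4.2]{RS}.

\begin{corollary}\label{stable}
Let $R$ satisfy $(J_\infty)$. Let $A=\bigoplus_{i\ge0}A_i$ be an associative graded $R$-algebra with $A_{i+1}=A_1A_i$ for
all $i$. Let $M=\bigoplus_iM_i$ be a Noetherian graded $A$-module which is universally $\Ass$-finite over $R$, and assume
that each $M_i$ is finitely generated over $R$. Then the depth function of $M_i$ is independent of $i$ for large $i$.
\end{corollary}

\begin{proof}
By the theorem, it suffices to show that $\depth(M_i)_\p$ is eventually constant for each fixed prime $\p$. Let
$\mathbf x$ generate $\p$. Each of the finitely many modules $H=H^j(\mathbf x;M)$ is a finitely generated graded
$A$-module with components $H_i=H^j(\mathbf x;M_i)$. So $H_{i+1}=A_1H_i$ for large $i$. Consequently $(H_i)_\p$ is either
zero for all large $i$ or nonzero for all large $i$.
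\end{proof}

\section{Applications}

We begin with commutative algebras. Lemma \ref{noetherian} and our two openness theorems give the following statement.
It contains the openness theorems for the codepth loci and $(S_k)$-loci in \cite{RS} and \cite{K2}.

\begin{corollary}
Let $R$ be a Noetherian ring, $A$ an $R$-algebra essentially of finite type, and $M$ a finitely generated $A$-module.
Then {\rm(a)} implies {\rm(b)} in each of Theorems {\rm\ref{codepth-locus}} and {\rm\ref{S-locus}}. If $A$ is finitely generated
over $R$, then {\rm(a)} and {\rm(b)} are equivalent. In particular, all codepth loci and $(S_k)$-loci of $M$ are open in
$\Spec(R)$ when $R$ is quasi-excellent.\qed
\end{corollary}

Following \cite{ASZ}, an associative $R$-algebra $A$ is \emph{strongly Noetherian} if $A_C$ is left Noetherian for every
Noetherian $R$-algebra $C$. Examples are Weyl algebras, enveloping algebras of Lie algebras that are finitely generated
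as $R$-modules, and group algebras of polycyclic groups; see \cite[Section 4]{ASZ} for many others. Noetherian connected
graded algebras need not be strongly Noetherian, and generic flatness can fail for them \cite{KRS}.

\begin{theorem}\label{strong}
Let $R$ be an excellent ring and $A$ an associative $R$-algebra. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $A$ is strongly Noetherian.
\item For every excellent $R$-algebra $C$, all codepth loci and $(S_k)$-loci of finitely generated $A_C$-modules are open
in $\Spec(C)$.
\item For every excellent $R$-algebra $C$, the $(S_1)$-locus and the Cohen-Macaulay locus of each cyclic $A_C$-module are
open in $\Spec(C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{noetherian} and Theorems \ref{codepth-locus} and
\ref{S-locus}, applied over $C$. The implication (2)$\Rightarrow$(3) is trivial. Assume (3).

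\smallskip\noindent{\it Claim 1. Let $C$ be an $R$-algebra which is a Noetherian domain, and let $N=A_C/L$ for a finitely
generated left ideal $L$. Then $N_f$ is flat over $C$ for some $f\ne0$ in $C$.}

The generators of $L$ are defined over a finitely generated $R$-subalgebra of $C$, and flatness is preserved by base
change. So we may assume that $C$ is excellent. If $N$ is a torsion $C$-module, then $N_f=0$ for some $f\neq 0$. Otherwise
$\Supp_C(N)=\Spec(C)$. The Cohen-Macaulay locus of $N$ contains the zero ideal. After inverting a nonzero element we may
therefore assume that $C$ is regular and that $\depth N_\q\ge\height\q$ for all $\q$. The Koszul complex on a regular system
of parameters of $C_\q$ shows that $\Tor_i^C(\kappa(\q),N)=0$ for all $i>0$.

If $N$ is not flat, choose an ideal $\q$ maximal such that $\Tor_i^C(C/\q,N)\ne0$ for some $i>0$. A prime filtration of
$C/\q$ shows that $\q$ is prime. By maximality, every $x\notin\q$ acts bijectively on $\Tor_i^C(C/\q,N)$. So this module
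equals $\Tor_i^C(\kappa(\q),N)=0$, a contradiction. This proves Claim 1.

\smallskip
Call a Noetherian $R$-algebra $C$ \emph{critical} if $A_C$ is not left Noetherian but $A_{C/J}$ is left Noetherian for every
ideal $J\ne0$. If $A_C$ is not left Noetherian, then some quotient of $C$ is critical. A critical ring is a domain: if $xy=0$
with $x,y\neq0$, then both $xA_C$ and $A_C/xA_C$ would be Noetherian modules. We must show that there are no critical rings.

\smallskip\noindent{\it Claim 2. Let $C$ be critical with fraction field $K$, and suppose that $A_K$ is left Noetherian. Then
there are a cyclic $A_C$-module $N$, an element $f\neq0$ of $C$ and an integer $e$ such that the $C$-torsion submodule $T$
of $N$ satisfies
\[
T=\bigcup_n\,(0:_Nf^n)\quad\text{and}\quad f^eT=f^{e+1}T\ne0.
\]}
Take a left ideal $L'$ of $A_C$ that is not finitely generated. There is a finitely generated left ideal $L\subseteq L'$ with
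the same extension to $A_K$. Put $N=A_C/L$. Then $T$ contains $L'/L$, so it is not Noetherian. The element $f$ of Claim 1
gives the first equality. As $N/T$ is torsion-free, we have $T\cap f^nN=f^nT$. So $T/f^nT$ embeds in $N/f^nN$ and is
Noetherian. This shows that $f^nT\ne0$ for all $n$. It also shows that $T/fT$ is finitely generated, whence
$T=(0:_Nf^e)+fT$ for some $e$. Multiplying by $f^e$ proves the claim.

\smallskip\noindent{\it Claim 3. No complete local ring is critical.}

Suppose that $(C,\m)$ is complete and critical. There is a chain $L_0\subsetneq L_1\subsetneq\cdots$ of left ideals of $A_C$,
with union $L$, such that $A_C/L$ is torsion-free over $C$. Indeed, if $A_K$ is not left Noetherian, we contract a strictly
ascending chain from $A_K$. Otherwise we take the preimages of the modules $(0:_Nf^n)$ of Claim 2. In both cases
$L\neq A_C$.

Choose monic polynomials $g_1,g_2,\ldots\in C[t]$ whose images in $(C/\m)[t]$ are distinct and irreducible. The ring $C[t]$
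is excellent. Consider the cyclic $A_{C[t]}$-module
\[
W=A_C[t]\Big/\sum_{n\ge0}g_1\cdots g_n\,L_n[t].
\]
It maps onto the nonzero torsion-free $C[t]$-module $(A_C/L)[t]$, so its support is $\Spec(C[t])$. This surjection becomes
bijective at the prime $\m C[t]$, where all $g_n$ are units. Hence $\m C[t]\in U_{S_1}(W)$.

At the prime $Q_n=(\m,g_n)$, the elements $g_j$ with $j\ne n$ are units. So the denominator of $W$ localizes to
$(L_{n-1}[t]+g_nL[t])_{Q_n}$. The ring $C[t]/(g_n)$ is local, and it is free over $C$. It follows that $W_{Q_n}$ contains the
nonzero module
\[
(L/L_{n-1})\otimes_CC[t]/(g_n).
\]
Thus $Q_n$ contains a nonzero associated prime of $W$, and $Q_n\notin U_{S_1}(W)$. Since $(Q_n)$ converges to $\m C[t]$,
the set $U_{S_1}(W)$ is not open. This contradicts (3) and proves Claim 3.

\smallskip
By Claim 3, $A_C$ is left Noetherian whenever $C$ is a complete Noetherian local ring. By faithfully flat descent the same
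holds for every Noetherian local $R$-algebra. Now suppose that $C$ is critical. Then $A_K$ is left Noetherian, and we take
$N$, $f$ and $e$ as in Claim 2. For each prime $\q$ of $C$, the module $(f^eT)_\q$ is finitely generated over $A_{C_\q}$, so
it is killed by a power of $f$. Since $f$ acts surjectively on it, it is zero. Hence $f^eT=0$, a contradiction.
\end{proof}

Our last example shows that the theorem of Rotthaus and \c Sega does not pass from polynomial rings to power series
rings, even over a complete regular local ring.

\begin{example}
Let $R=\mathbb C[[s,t,u]]$ and $M=\mathbb C[[x,y]]$, with the $R$-algebra structure of Osgood's classical example:
\[
s\mapsto x,\qquad t\mapsto xy,\qquad u\mapsto xe^y.
\]
Then $M$ is a cyclic $R[[Y]]$-module, with $Y$ acting as $y$. A series $\sum_dF_d(s,t,u)$, with $F_d$ homogeneous of degree
$d$, is sent to $\sum_dx^dF_d(1,y,e^y)$. Since $y$ and $e^y$ are algebraically independent over $\mathbb C$, the map $R\to M$
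is injective. In particular, $\Supp_R(M)=\Spec(R)$.

For $i\ge1$ put $P_i=(y-x^i)M$ and $\q_i=P_i\cap R$. We have $R/\q_i\cong\mathbb C[[x]]$, so $\dim_{R_{\q_i}}M_{\q_i}=2$.
The ideal $\q_i$ generates a nonzero proper ideal in the discrete valuation ring $M_{P_i}$. Hence the first Koszul cohomology
of its generators on $M_{P_i}$ is nonzero, and so is that on $M_{\q_i}$. Thus $\depth_{R_{\q_i}}M_{\q_i}\le1$ and
$\q_i\notin U_{S_2}(M)$. Every nonzero element of $R$ lies outside almost all $P_i$, while the zero ideal belongs to
$U_{S_2}(M)$. Therefore $U_{S_2}(M)$ is not open in $\Spec(R)$.
\end{example}

\end{document}
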